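# The Hartman–Wintner and Widom theorems in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the boundary of a smoothly bounded pseudoconvex domain of finite type in $\mathbb C^n$, $n\ge2$, or the Shilov boundary of a bounded symmetric domain. We prove that the essential range of every complex $f\in L^\infty(X)$ lies in a single connected component of the essential spectrum of the Toeplitz operator $T_f$. This is the form in which the Widom–Douglas connectedness theorem survives in several variables: already on the sphere, any compact planar set can occur as a separate piece of the essential spectrum. In particular, the Hartman–Wintner theorem holds on all these domains. Among bounded domains with real-analytic boundary, it holds exactly for the pseudoconvex ones. These results follow from a constant-rank theorem for matrices over the full Toeplitz algebra.

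## 1. Introduction

### Previous results

On the Hardy space of the circle, Hartman and Wintner [HW] proved that
$$\sigma(T_f)=[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f]\qquad(f\in L^\infty\text{ real}).$$
Answering a question of Halmos, Widom [W1] proved that $\sigma(T_f)$ is connected for every complex $f\in L^\infty$, and he extended this to $H^p$ in [W2]. Douglas [Do] proved that the essential spectrum $\sigma_e(T_f)$ is connected.

Davie and Jewell [DJ] showed that both connectedness theorems fail for complex symbols on the sphere in $\mathbb C^n$, $n\ge2$. They conjectured that the Hartman–Wintner theorem remains true there. Xia and Yan [XY] proved this for torus-invariant symbols, and Xu, Yan and Yu [XYY] recently proved the full conjecture. Their proof uses self-adjointness and the automorphism group of the ball.

Two questions remain. What replaces Widom's theorem for complex symbols? And on which domains do these theorems hold? Toeplitz operators on pseudoconvex and symmetric domains have long been studied [B, JK, U]. To my knowledge, however, [XYY] is the strongest previous connectedness result for arbitrary measurable symbols in several variables.

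### New results

We consider a compact manifold $X$ with a measure $\mu$, a projection $P$ on $L^p(X)$, and an open set $Y\subset X$, in three settings.

**(a)** $X=\partial\Omega$, where $\Omega\subset\mathbb C^n$, $n\ge2$, is any bounded pseudoconvex domain with $C^\infty$ boundary. Here $\mu$ is surface measure, $P$ is the Szegő projection, and $p=2$. The set $Y$ is a connected component of the open set of points of finite D'Angelo type.

**(b)** $X=Y$ is the Shilov boundary of any bounded symmetric domain in its circular realization. Here $\mu$ is the invariant probability measure, $P$ is the Szegő projection, and $p=2$.

**(c)** $1<p<\infty$, and $X=Y$ is connected. Either $X$ bounds a smooth bounded strongly pseudoconvex domain in $\mathbb C^n$, $n\geq1$, and $P$ is the Szegő projection; or $X$ is a closed odd-dimensional spin$^c$ manifold and $P$ is the positive spectral projection of its Dirac operator, acting on spinors.

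Put $H=\operatorname{ran}P$ and $T_f=Pf|_H$. Let $\mathcal T$ be the norm-closed algebra generated by all $T_f$, $f\in L^\infty(X)$, and the compact operators on $H$.

**Theorem A.** *In each of these settings there is a continuous symbol homomorphism $\mathcal T\to L^\infty(Y)$ that sends $T_f$ to $f|_Y$ and compact operators to zero. Let $A\in M_N(\mathcal T)$ have symbol $a$. Then:*

1. *For almost every $x\in Y$, all eigenvalues of $a(x)$ belong to $\sigma_e(A)$.*
2. *If $\Lambda$ is relatively open and closed in $\sigma_e(A)$, the number of eigenvalues of $a(x)$ in $\Lambda$, counted with algebraic multiplicity, is almost everywhere constant on $Y$.*

The boundary of a smooth bounded pseudoconvex domain is connected when $n\ge2$. Thus $Y=X$ in (a) whenever $\Omega$ has finite type. More generally, $Y$ has full measure whenever the points of infinite type form a null set that does not separate $X$.

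**Corollary B.** *Suppose that $Y$ has full measure.*

1. *(Widom–Douglas theorem.) For every $f\in L^\infty(X)$, the essential range of $f$ lies in a single connected component of $\sigma_e(T_f)$. If $p=2$, this component has the same convex hull as $\sigma(T_f)$.*
2. *(Hartman–Wintner theorem.) If $p=2$ and $f$ is real, then*
$$\sigma(T_f)=\sigma_e(T_f)=[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f].$$
3. *If $p=2$ and $F$ is a bounded measurable Hermitian matrix function with eigenvalues $\lambda_1\le\dots\le\lambda_N$, then $\sigma_e(T_F)$ contains every interval $[\operatorname{ess\,inf}\lambda_j,\operatorname{ess\,sup}\lambda_j]$.*

The theorem of [XYY] is part 2 for the ball. Parts 1 and 3 are new even there.

**Corollary C.** *Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded domain with real-analytic boundary. Every Toeplitz operator on $H^2(\partial\Omega)$ with bounded real symbol has connected spectrum if and only if $\Omega$ is pseudoconvex.*

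The next theorem shows that nothing restricts the shape of the other spectral components, and that the connectedness of $Y$ is needed.

**Theorem D.**

1. *Let $n\ge2$ and let $L\subset\mathbb C$ be nonempty and compact. There is $f\in L^\infty(\partial\mathbb B_n)$ such that $L$ is a relatively open and closed subset of $\sigma_e(T_f)$, disjoint from the essential range of $f$.*
2. *There is a smoothly bounded pseudoconvex domain in $\mathbb C^2$ whose finite-type set has two components, and a real symbol equal to $1$ on one and $-1$ on the other, such that $1$ and $-1$ lie in different components of the spectrum.*

### Method

The idea of contradicting a spectral gap by computing one index at two boundary points comes from [XYY]. It is related to gap-filling arguments for topological insulators [LT, DSZ].

Since a general domain has no automorphisms, we keep the operator fixed and test it against a Bott element that shrinks to a point $x$. We also extend $A$ to the complement of $H$ by the constant matrix $a(x)$. The extended operator asymptotically commutes with the Bott element, and this gives an exact formula for the number of eigenvalues of $a(x)$ in $\Lambda$.

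Kernel estimates are needed only at almost every point. To move the Bott element through weakly pseudoconvex points, compactness of commutators suffices. On symmetric domains of higher rank even this compactness fails, and we instead restrict measurable symbols to almost every boundary sphere.

Throughout, $\equiv$ denotes equality modulo compact operators.

## 2. An index principle

Let $(X,\mu)$ be a finite measure space, let $Y\subset X$ be measurable, and let $P$ be a bounded idempotent on $\mathcal L=L^p(X;\mathbb C^\ell)$, $1<p<\infty$. Define $H$, $T_f$ and $\mathcal T$ as above.

A function $u\in L^\infty(X,U(m))$ and an operator on $\mathcal L\otimes\mathbb C^N$ both act on $\mathcal L\otimes\mathbb C^N\otimes\mathbb C^m$. We omit the identity factors.

**Proposition 2.1.** *Suppose that a set $\mathcal U\subset L^\infty(X,U(m))$ has the following properties.*

* **(I1)** *$\mathcal U$ is norm-connected, and $[P,u]$ is compact for every $u\in\mathcal U$.*
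* **(I2)** *The integer $\kappa=\operatorname{ind}(1+P(u-1))$, $u\in\mathcal U$, is nonzero.*
* **(I3)** *There are sequences $(u_{x,k})_k$ in $\mathcal U$, defined for almost every $x\in Y$ and tending to $1$ in measure, such that for each $f\in L^\infty(X)$ and almost every $x\in Y$,*
$$\|(f-f(x))[P,u_{x,k}]\|+\|[P,u_{x,k}](f-f(x))\|\longrightarrow0.$$

*Then the conclusions of Theorem A hold.*

**Proof.** *Step 1: an index for idempotents.* Let $\mathcal D$ be the algebra of operators on $\mathcal L\otimes\mathbb C^N$ that commute modulo compacts with every $u\in\mathcal U$. If $F\in\mathcal D$ and $F^2\equiv F$, then $1+F(u-1)$ has the parametrix $1+F(u^{-1}-1)$. Define
$$\nu(F)=\operatorname{ind}(1+F(u-1)).$$
By (I1) this does not depend on $u$. It depends only on the class of $F$ modulo compacts.

If $F'$ is another such operator and $FF'\equiv F'F\equiv0$, then
$$(1+F(u-1))(1+F'(u-1))\equiv1+(F+F')(u-1).$$
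Hence $\nu(F+F')=\nu(F)+\nu(F')$. Also $\nu(1)=0$. Diagonalizing a constant idempotent matrix $e\in M_N(\mathbb C)$, we obtain
$$\nu\big(e(1-P)\big)=-\kappa\operatorname{rank}e.\tag{2.1}$$

*Step 2: the asymptotic commutant.* Fix $x$ for which $u_k=u_{x,k}$ is defined. Put $v_k=u_k-1$ and $v_k'=u_k^{-1}-1$. These operators and their adjoints tend strongly to zero. So their products with a fixed compact operator, on either side, tend to zero in norm.

Write $\sim$ for equality up to terms that tend to zero in norm, and set
$$\mathcal C_x=\{T\in\mathcal D: Tv_k\sim v_kT\}.$$
This is a closed unital algebra containing the compact operators and the constant matrices. If $T\in\mathcal C_x$ is Fredholm with parametrix $R$, then $R\in\mathcal D$ and
$$Rv_k\sim Rv_kTR\sim RTv_kR\sim v_kR.$$
The image of $\mathcal C_x$ in the Calkin algebra is therefore inverse-closed. In particular it contains the Riesz idempotents of its elements.

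Suppose $F\in\mathcal C_x$ and $F^2\equiv F$. Then also $Fv_k'\sim v_k'F$. Since $v_k+v_k'+v_kv_k'=0$,
$$(1+Fv_k)(1+Fv_k')\sim1+(F^2-F)v_kv_k'\sim1,$$
and the same holds in the opposite order. So $1+Fv_k$ is invertible for large $k$, and
$$\nu(F)=0.\tag{2.2}$$

*Step 3: the rank formula.* Let $A$ be an operator on $H^N$ and let $c\in M_N(\mathbb C)$. Call $(A,c)$ an *$x$-pair* if
$$\widetilde A=AP+c(1-P)\in\mathcal C_x.$$
The $x$-pairs form a closed algebra under componentwise operations.

Let $(A,c)$ be an $x$-pair, and let $\Lambda$ be open and closed in $\sigma_e(A)\cup\sigma(c)$. The corresponding Riesz idempotent of $\widetilde A$ in the Calkin algebra is represented by
$$F=E_\Lambda P+e_\Lambda(1-P).$$
Here $e_\Lambda$ is the Riesz idempotent of $c$, and $E_\Lambda$ represents that of $A$ modulo compacts. By Step 2, $F\in\mathcal C_x$. Both summands lie in $\mathcal D$, because $P$ does. Thus (2.1) and (2.2) give
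$$\kappa\operatorname{rank}e_\Lambda=\nu(E_\Lambda P).\tag{2.3}$$
If an eigenvalue $\lambda$ of $c$ were outside $\sigma_e(A)$, the choice $\Lambda=\{\lambda\}$ would make the right side zero and the left side nonzero. Hence
$$\sigma(c)\subset\sigma_e(A).\tag{2.4}$$

*Step 4: Toeplitz operators give $x$-pairs.* Put $g=f-f(x)$. Then $PfP+f(x)(1-P)=f(x)+PgP$, and
$$[PgP,u_k]=[P,u_k]gP+Pg[P,u_k].$$
By (I1) and (I3), $(T_f,f(x))$ is an $x$-pair for almost every $x\in Y$. So is $(K,0)$ for every compact $K$.

Let $A=\sum_i\prod_jT_{f_{ij}}+K$ be a finite expression, and put $a=\sum_i\prod_jf_{ij}$. Then $(A,a(x))$ is an $x$-pair almost everywhere on $Y$, so (2.4) gives $\|a\|_{L^\infty(Y)}\le\|A\|$. The symbol map is therefore well defined and extends continuously to $\mathcal T$.

Taking matrices and norm limits, we find that $(A,a(x))$ is an $x$-pair almost everywhere on $Y$, for every $A\in M_N(\mathcal T)$. Assertion 1 of Theorem A is now (2.4). Assertion 2 follows from (2.3), whose right side does not depend on $x$. ∎

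## 3. Shrinking Bott elements

Let $X$ be a closed oriented manifold of dimension $2n-1$ with a smooth positive measure. Fix a smooth map $\beta:\mathbb R^{2n-1}\to U(n)$ that equals $1$ outside a compact subset of the open unit ball and represents a generator of $\pi_{2n-1}(U(n))\cong\mathbb Z$.

For a connected open set $Y\subset X$, let $\mathcal U(Y)$ consist of the functions $\beta\circ\psi^{-1}$, extended by $1$. Here $\psi$ runs over the smooth orientation-preserving embeddings of the closed unit ball into $Y$. Any two such embeddings are isotopic by the disc theorem, so $\mathcal U(Y)$ is norm-connected.

Now suppose $X$ is connected. Let $d$ be either a Riemannian distance, with $Q=2n-1$, or the Carnot–Carathéodory distance of a contact structure, with $Q=2n$. In both cases $\mu(B(x,r))\asymp r^Q$ for $r\le\operatorname{diam}X$.

For each $x$ and all small $r$ there is $u_{x,r}\in\mathcal U(X)$ with
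$$u_{x,r}=1\text{ outside }B(x,cr),\qquad |u_{x,r}(y)-u_{x,r}(z)|\le Cr^{-1}d(y,z),\tag{3.1}$$
where $c$ and $C$ do not depend on $r$. In the Riemannian case, rescale $\beta$ in a chart centred at $x$.

In the contact case, choose coordinates $(\xi,t)\in\mathbb R^{2n-2}\times\mathbb R$ centred at $x$ in which the contact plane at $x$ is $\{t=0\}$. Take $u_{x,r}=\beta(\xi/r,t/r^2)$. The support condition is the ball-box theorem. On this support, unit horizontal vectors have $t$-component $O(r)$, which gives the Lipschitz bound.

**Lemma 3.1.** *Let $P$ be bounded on $L^2(X;\mathbb C^\ell)$ and be given off the diagonal by a kernel satisfying*
$$|S(y,z)|\le C\,d(y,z)^{-Q}.\tag{3.2}$$
*Then $[P,\varphi]$ is compact for every $\varphi\in C(X)$. If $g\in L^\infty(X)$ and $r^{-Q}\int_{B(x,r)}|g|^2\,d\mu\to0$ as $r\to0$, then*
$$\|g[P,u_{x,r}]\|+\|[P,u_{x,r}]g\|\longrightarrow0.$$

**Proof.** Let $\varphi$ be Lipschitz, and let $R$ be the integral operator with kernel $S(y,z)(\varphi(z)-\varphi(y))$. This kernel is $O(d^{1-Q})$. By Schur's test, its part where $d\le\eta$ gives an operator of norm $O(\eta)$. The remaining part is Hilbert–Schmidt. Thus $R$ is compact.

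The operator $Z=[P,\varphi]-R$ satisfies $1_EZ1_F=0$ for disjoint compact sets $E,F$. It therefore commutes with all Borel indicator functions. If $E$ has diameter at most $\eta$, then $\|1_EZ1_E\|=O(\eta)$, as one sees by subtracting a constant from $\varphi$. Taking fine partitions of $X$ gives $Z=0$. The first assertion follows by uniform approximation.

In particular, $[P,u_{x,r}]$ has the kernel $S(y,z)(u_{x,r}(z)-u_{x,r}(y))$, which vanishes unless $y$ or $z$ lies in $B(x,cr)$. Fix $\eta>0$ and $M>2c$, and split this kernel into three parts.

* Where $d(y,z)\le\eta r$, Schur's test and (3.1) give operator norm $O(\eta)$.
* Where $d(y,z)>\eta r$ and one variable lies outside $B(x,Mr)$, we have $d(y,z)\ge Mr/2$. The squared Hilbert–Schmidt norm is $O(r^Q(Mr)^{-Q})=O(M^{-Q})$.
* The rest, multiplied by $g$ on either side, has squared Hilbert–Schmidt norm at most
$$C(\eta r)^{-2Q}(Mr)^Q\int_{B(x,Mr)}|g|^2\,d\mu,$$
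which tends to zero with $r$.

Let $r\to0$, and then let $\eta\to0$ and $M\to\infty$. ∎

**Proof of Theorem A in setting (c).** We use the following known facts.

* The Szegő projection of a smooth strongly pseudoconvex domain satisfies (3.2) for the Carnot–Carathéodory distance [BS]. It is bounded on every $L^q$, $1<q<\infty$ [PS]. For $n=1$ the same statements are classical, with $d$ the arc-length distance.
* The Dirac projection is a pseudodifferential operator of order zero. It therefore has the same two properties for the Riemannian distance. We embed the spinor bundle in a trivial bundle and extend $P$ by zero.
* In both cases the Toeplitz operator with a smooth unitary matrix symbol $u$ has index $\pm\int_X\operatorname{ch}(u)\operatorname{Td}(X)$ [B, BD].

For $u\in\mathcal U(X)$, the class $\operatorname{ch}(u)$ is concentrated in top degree and has integral $\pm1$. Thus $\kappa=\pm1$.

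Lemma 3.1 and the Lebesgue differentiation theorem for the doubling space $(X,d,\mu)$ give (I1) and (I3) for $p=2$. Interpolation with a suitable $L^q$ gives them for every $p$. For compactness this is Krasnosel'skii's interpolation theorem.

Finally, $\kappa$ does not depend on $p$. Comparing kernels and kernels of adjoints shows that the index of $1+P(u-1)$ is nonincreasing in $p$. The same holds for its parametrix $1+P(u^{-1}-1)$, which has the opposite index. Proposition 2.1 now applies. ∎

## 4. Pseudoconvex domains

Let $\Omega$ be a smoothly bounded pseudoconvex domain. Write $W^s$ for the $L^2$-Sobolev spaces on $\Omega$, and $\mathcal N$ for the $\bar\partial$-Neumann operator on $(0,1)$-forms. We use four known results.

**(F1)** Poisson extension $\mathcal E$ is an isomorphism from $L^2(\partial\Omega)$ onto the harmonic functions in $W^{1/2}$ [LM]. The Hardy space consists of those $h$ for which $\mathcal Eh$ is holomorphic.

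**(F2)** Let $V\subset\mathbb C^n$ be open, and suppose that every point of $V\cap\partial\Omega$ has finite type. If $\zeta,\zeta'\in C_c^\infty(V)$ and $\zeta'=1$ near $\operatorname{supp}\zeta$, then for some $\varepsilon\in(0,1/2]$,
$$\|\zeta\bar\partial^*\mathcal N\alpha\|_{s+\varepsilon}\le C_s\big(\|\zeta'\alpha\|_s+\|\alpha\|_0\big)\qquad(s\ge0).$$
This is Catlin's subelliptic estimate [Ca], together with the local regularity it implies [K2].

**(F3)** There is a bounded linear operator $R$ from the $\bar\partial$-closed $(0,1)$-forms with $W^1$ coefficients into $W^1$ such that $\bar\partial R\alpha=\alpha$ [K1].

**(F4)** At a point of finite type the Levi determinant vanishes to finite order [Ni].

The zeros of finite order of a smooth function lie in a countable union of hypersurfaces. So by (F4), almost every point of finite type is strongly pseudoconvex.

**Lemma 4.1.** *Let $\Omega_1,\Omega_2$ be smoothly bounded pseudoconvex domains with Szegő projections $P_1,P_2$. Suppose that $V$ is open, that $\Omega_1\cap V=\Omega_2\cap V$, and that all boundary points in $V$ have finite type. Then, for $\varphi\in C_c^\infty(V)$, the operator*
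$$(1-P_2)\varphi P_1:L^2(\partial\Omega_1)\longrightarrow L^2(\partial\Omega_2)$$
*is compact.*

**Proof.** Let $h\in H^2(\partial\Omega_1)$, and regard $U=\varphi\,\mathcal E_1h$ as a function on $\Omega_2$. The form $\alpha=\bar\partial U=(\mathcal E_1h)\bar\partial\varphi$ is closed, and $\|\alpha\|_{1/2}\le C\|h\|$. Put $v=\bar\partial^*\mathcal N\alpha$ on $\Omega_2$, so that $\bar\partial v=\alpha$.

Choose $\chi\in C_c^\infty(V)$ equal to $1$ near $\operatorname{supp}\varphi$. Since $\alpha$ vanishes near $\operatorname{supp}\bar\partial\chi$, two applications of (F2) give
$$\|\chi v\|_{1/2+\varepsilon}+\|v\,\bar\partial\chi\|_1\le C\|h\|.$$
The form $v\,\bar\partial\chi=\bar\partial(\chi v)-\alpha$ is closed. Hence $w=\chi v-R(v\,\bar\partial\chi)$ satisfies
$$\bar\partial w=\alpha,\qquad\|w\|_{1/2+\varepsilon}\le C\|h\|.$$
So $U-w$ is holomorphic and lies in $W^{1/2}$. By (F1), $U-w=\mathcal E_2h'$ for some $h'\in H^2(\partial\Omega_2)$.

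Let $\Delta_D^{-1}:W^{-1}\to W_0^1$ be the inverse of the Dirichlet Laplacian on $\Omega_2$. Since $\mathcal E_1h$ is harmonic, $\Delta U$ involves at most one derivative of $\mathcal E_1h$. Thus $\|\Delta U\|_{-1}\le C\|h\|$. Moreover,
$$U=\mathcal E_2(\varphi h)+\Delta_D^{-1}\Delta U.$$
This identity holds for all smooth boundary functions $h$, and so by continuity for all $h\in L^2(\partial\Omega_1)$. Consequently
$$\mathcal E_2(\varphi h-h')=w-\Delta_D^{-1}\Delta U.$$
The right side is a bounded linear function of $h$ with values in $W^{1/2+\varepsilon}$. By Rellich's theorem and (F1), the map $h\mapsto\varphi h-h'$ is compact. Since $(1-P_2)h'=0$, the lemma follows. ∎

**Proof of Theorem A in setting (a).** We verify (I1)–(I3) for $\mathcal U(Y)$.

Apply Lemma 4.1 with $\Omega_1=\Omega_2=\Omega$ to $\varphi$ and $\bar\varphi$. It shows that $[P,\varphi]$ is compact for every $\varphi\in C_c^\infty(Y)$. This proves (I1).

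Let $x_0\in Y$ be strongly pseudoconvex. In suitable local holomorphic coordinates, $\Omega$ is strongly convex near $x_0$. Hence there are a neighbourhood $V$ of $x_0$ and a smoothly bounded strongly pseudoconvex domain $\Omega'$ with $\Omega'\cap V=\Omega\cap V$. Let $P'$ be its Szegő projection. Choose a real $\chi\in C_c^\infty(V)$ that equals $1$ on a neighbourhood $V_0$ of $x_0$.

Lemma 4.1, applied in both directions, gives $\chi P'\equiv P\chi P'$ and $\chi P\equiv P'\chi P$. Taking the adjoint of the second relation, we get
$$P\chi=\chi P'+K,\qquad K\text{ compact}.\tag{4.1}$$

For $x\in Y\cap V_0$, construct $u_{x,r}$ on $\partial\Omega'$ as in (3.1). For small $r$ the function $v_r=u_{x,r}-1$ is supported in $Y\cap V_0$, so $u_{x,r}$ also defines an element of $\mathcal U(Y)$.

By (4.1) we have $1+Pv_r\equiv1+\chi P'v_r$ on $\partial\Omega$. By Lemma 3.1 we have $1+P'v_r\equiv1+\chi P'v_r$ on $\partial\Omega'$. Each right side is the direct sum of an identity operator and one and the same operator on $L^2(X\cap V;\mathbb C^n)$. The two indices therefore agree, and $\kappa=\pm1$ by Section 3. This proves (I2).

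Finally, (4.1) and its adjoint give
$$[P,v_r]=\chi[P',v_r]\chi+Kv_r-v_rK^*.$$
The last two terms tend to zero in norm as $r\to0$. Given $f\in L^\infty(X)$, the function $g=\chi(f-f(x))$ on $\partial\Omega'$ satisfies the hypothesis of Lemma 3.1 for almost every $x\in Y\cap V_0$. This proves (I3) on $Y\cap V_0$. By (F4), countably many such sets cover almost all of $Y$. Proposition 2.1 completes the proof. ∎

## 5. Bounded symmetric domains

Let $D$ be a bounded symmetric domain of rank $r$, realized as the open unit ball of a finite-dimensional Jordan triple $Z$. The case $r=1$ is the ball, which is covered by (c). Assume $r\ge2$.

We use standard facts about tripotents and the Peirce decomposition $Z=Z_1(e)\oplus Z_{1/2}(e)\oplus Z_0(e)$; see [Lo]. The Shilov boundary $X$ is the set of tripotents of rank $r$. The identity component $G$ of the compact group of linear automorphisms of $D$ acts transitively on $X$.

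If $e$ is a tripotent of rank $r-1$, then $D\cap Z_0(e)$ is a Euclidean ball in $Z_0(e)$. Its boundary, translated by $e$, is a sphere
$$\Sigma_e\subset X,$$
which is $\mu$-null. The stabilizer $G_e$ acts transitively on $\Sigma_e$. Write $\mu_e$ for the normalized surface measure on $\Sigma_e$, and $T^e_f$ for the Toeplitz operator on $H^2(\Sigma_e)$ with symbol $f|_{\Sigma_e}$.

We need one theorem about continuous symbols.

**Upmeier's theorem** [U]. *The C\*-algebra generated by $\{T_\varphi:\varphi\in C(X)\}$ has an irreducible representation $\pi$ on $H^2(\Sigma_e)$ with $\pi(T_\varphi)=T^e_\varphi$.*

For reducible $D$ one takes the tensor product of Upmeier's representations for the irreducible factors.

A measurable function cannot be restricted to a given null set. The next lemma extends $\pi$ to measurable symbols on almost every translate of $\Sigma_e$.

**Lemma 5.1.** *Let $\mathcal F$ be a countable set of bounded Borel functions on $X$. Let $\mathcal A$ be the unital C\*-algebra generated by the compact operators and the $T_f$, $f\in\mathcal F$. For almost every $k\in G$ there is a unital $*$-representation $\pi_k$ of $\mathcal A$ on $H^2(\Sigma_e)$ that annihilates the compact operators and satisfies*
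$$\pi_k(T_f)=T^e_{f\circ k}\qquad(f\in\mathcal F).$$

**Proof.** We may assume that $\mathcal F$ is closed under conjugation. The state $B\mapsto\langle\pi(B)1,1\rangle$ is pure. It is therefore a weak\* limit of vector states of any faithful representation [Di, 3.4.1]. By separability there are unit vectors $h_j\in H^2(X)$ with
$$\langle Bh_j,h_j\rangle\longrightarrow\langle\pi(B)1,1\rangle$$
for all $B$ in the algebra of Upmeier's theorem. In particular $|h_j|^2\mu\to\mu_e$ weak\*. Since $\Sigma_e$ is a closed null set, $h_j\to0$ weakly.

For $\varphi\in C(X)$ and holomorphic polynomials $q,q'$, apply this convergence to $B^*B$ with $B=T_\varphi T_q-T_{q'}$. We obtain
$$\|T_\varphi(qh_j)-q'h_j\|\longrightarrow\|T^e_\varphi q-q'\|_{L^2(\mu_e)}.\tag{5.1}$$

For every $g\in L^1(X)$ we have
$$\int g(kx)|h_j(x)|^2\,d\mu(x)\longrightarrow\int g(kx)\,d\mu_e(x)\tag{5.2}$$
in $L^1(G,dk)$. Indeed, this is true for continuous $g$, and both sides define contractions from $L^1(X)$ to $L^1(G)$.

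Choose a countable dense set $\Phi\subset C(X)$. After passing to a subsequence, (5.2) holds for almost every $k$, simultaneously for all $g=|f-\varphi|^2$ with $f\in\mathcal F$ and $\varphi\in\Phi$. Fix such a $k$.

Let $H_\omega$ be the Hilbert ultrapower of $H^2(X)$ along a free ultrafilter. Bounded operators on $H^2(X)$ act on it diagonally. The formula $Jq=(qh_j)_j$ extends to an isometry $J:H^2(\Sigma_e)\to H_\omega$. Compact operators annihilate its range, because $qh_j\to0$ weakly.

Letting $q'\to T^e_\varphi q$ in (5.1) gives $T_\varphi J=JT^e_\varphi$ for all $\varphi\in C(X)$. For $f\in\mathcal F$ and $\varphi\in\Phi$, (5.2) then yields
$$\|T_{f\circ k}Jq-JT^e_{f\circ k}q\|\le2\|q\|_\infty\,\|(f-\varphi)\circ k\|_{L^2(\mu_e)}.$$
The right side can be made arbitrarily small by the choice of $\varphi$. Hence $T_{f\circ k}J=JT^e_{f\circ k}$.

As $\mathcal F$ is closed under conjugation, the range of $J$ reduces all these operators. Let $U_k$ be the unitary operator $h\mapsto h\circ k$. Then $\pi_k(A)=J^*U_kAU_k^*J$ is the required representation. ∎

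**Lemma 5.2.** *Let $\rho$ be a bounded Borel function on $X$. Suppose that for every tripotent $e$ of rank $r-1$ and almost every $k\in G$, the function $\rho\circ k$ is $\mu_e$-almost everywhere constant. Then $\rho$ is $\mu$-almost everywhere constant.*

**Proof.** Fix $x_0\in X$ and put $\tilde\rho(k)=\rho(kx_0)$. Let $G'$ be the closed subgroup of $G$ whose right translations fix $\tilde\rho$ in $L^1(G)$. It contains the stabilizer of $x_0$.

Let $c\le x_0$ be a minimal tripotent and put $e=x_0-c$. Then $\Sigma_e=G_ex_0$. By hypothesis, $\tilde\rho$ agrees almost everywhere with its right average over $G_e$. Hence $G_e\subset G'$, and the orbit $G'x_0$ contains $\Sigma_e$.

Let $\mathfrak a$ be the self-adjoint part of the Jordan algebra $Z_1(x_0)$. The tangent spaces at $x_0$ are
$$T_{x_0}X=i\mathfrak a\oplus Z_{1/2}(x_0),\qquad T_{x_0}\Sigma_e=i\mathbb Rc\oplus\big(Z_{1/2}(c)\cap Z_0(x_0-c)\big).$$
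By the spectral theorem, the minimal tripotents $c\le x_0$ span $\mathfrak a$. If $x_0=c_1+\dots+c_r$ is a decomposition into orthogonal minimal tripotents, the joint Peirce decomposition gives
$$Z_{1/2}(x_0)=\bigoplus_j Z_{1/2}(c_j)\cap Z_0(x_0-c_j).$$
The spaces $T_{x_0}\Sigma_e$ therefore span $T_{x_0}X$. So the compact orbit $G'x_0$ is open in the connected manifold $X$, and equals $X$. Hence $G'=G$, and $\tilde\rho$ is constant. ∎

**Proof of Theorem A in setting (b).** Each $A\in M_N(\mathcal T)$ belongs to $M_N(\mathcal A)$ for some countable $\mathcal F$. Since $\pi_k$ annihilates the compact operators,
$$\sigma_e(\pi_k(A))\subset\sigma(\pi_k(A))\subset\sigma_e(A).\tag{5.3}$$

Suppose first that $A=\sum_i\prod_jT_{f_{ij}}+K$, and put $a=\sum_i\prod_jf_{ij}$. Then $\pi_k(A)$ has symbol $(a\circ k)|_{\Sigma_e}$. The map $(k,x)\mapsto kx$ carries $dk\times\mu_e$ to $\mu$. So (5.3) and Theorem A for spheres give $a(x)\in\sigma_e(A)$ almost everywhere. As before, the symbol map is well defined and extends continuously to $\mathcal T$.

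Now let $A\in M_N(\mathcal T)$ have symbol $a$. By approximation, $\pi_k(A)$ has symbol $(a\circ k)|_{\Sigma_e}$ for almost every $k$. Assertion 1 follows from (5.3) in the same way.

Let $\Lambda$ be open and closed in $\sigma_e(A)$, and let $\rho(x)$ count the eigenvalues of $a(x)$ in $\Lambda$. By (5.3), $\Lambda\cap\sigma_e(\pi_k(A))$ is open and closed in $\sigma_e(\pi_k(A))$. Theorem A for spheres shows that $\rho$ satisfies the hypothesis of Lemma 5.2. This proves assertion 2. ∎

## 6. Proofs of the corollaries

**Proof of Corollary B.** By Theorem A, the essential range of $f$ lies in $\sigma_e(T_f)$. Suppose two of its points lie in different components. Since $\sigma_e(T_f)$ is compact, some relatively open and closed set $\Lambda$ separates them. Then $f^{-1}(\Lambda)$ and its complement both have positive measure, contradicting assertion 2 of Theorem A.

When $p=2$, the numerical range of $T_f$ lies in the compact convex hull of the essential range of $f$. Hence so does $\sigma(T_f)$. This proves part 1. Part 2 follows because connected subsets of $\mathbb R$ are intervals.

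For part 3, let $t\in\mathbb R\setminus\sigma_e(T_F)$, and apply Theorem A with $\Lambda=\sigma_e(T_F)\cap(-\infty,t)$. Almost everywhere, the eigenvalues of $F$ stay a fixed distance from $t$, and the number of them below $t$ is constant. So $t$ lies in none of the stated intervals. ∎

**Proof of Corollary C.** A bounded pseudoconvex domain with real-analytic boundary has finite type [DF, DA], so Corollary B applies.

Conversely, suppose the Levi form has a negative eigenvalue at $x_0\in\partial\Omega$. There is then a small analytic disc centred at $x_0$ whose other points, including its boundary, lie in $\Omega$. The same construction at nearby boundary points, followed by inward translation, gives a neighbourhood $V$ of $x_0$ and a compact set $L\subset\Omega$ with the following property: every point of $V\cap\Omega$ lies on an analytic disc in $\Omega$ whose boundary is in $L$. By the maximum principle,
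$$\sup_{V\cap\Omega}|\mathcal Eh|\le\sup_L|\mathcal Eh|\qquad(h\in H^2(\partial\Omega)).$$
By Montel's theorem, $T_f$ is compact for $f=1_{V\cap\partial\Omega}$. It is also positive and nonzero. Its spectrum is therefore countable and contains both $0$ and a positive number, so it is disconnected. ∎

## 7. Proof of Theorem D

**Part 1.** Choose a nonconstant continuous function $s:[0,1]\to[0,1]$ vanishing on $[1/2,1]$, and put
$$g(z)=1-e^{i\pi s(|z_1|^2)}\qquad(z\in\partial\mathbb B_n).$$
The operator $T_g$ is diagonal in the monomial basis, hence normal. Its essential spectrum is the range of $g$ [Co], which contains $0$ and lies on the circle $|w-1|=1$. The constant function is an eigenvector with eigenvalue $w_0$, the mean of $g$. This number lies strictly inside the circle. So $w_0$ is a nonzero isolated point of $\sigma(T_g)$ outside the range of $g$.

Let $\Gamma=1+(\varepsilon/w_0)L$. Choose $\varepsilon>0$ so small that the compact sets
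$$\Gamma w_0=w_0+\varepsilon L\qquad\text{and}\qquad\Gamma\cdot(\sigma(T_g)\setminus\{w_0\})$$
are disjoint. Let $(\gamma_j)$ be a dense sequence in $\Gamma$ in which every term is repeated infinitely often.

Choose disjoint spherical caps $C_j$ with
$$\sum_{i\ne j}\int_{C_i}\int_{C_j}|1-\langle z,w\rangle|^{-2n}\,d\mu(w)\,d\mu(z)<\infty.\tag{7.1}$$
To do so, take centres such that the $j$th has distance $\delta_j>0$ from all the others. Then take radii at most $\delta_j/4$, small enough that $\sum_j\mu(C_j)\delta_j^{-2n}<\infty$.

The support of $g$ is a proper closed subset of the sphere. So there are ball automorphisms $\phi_j$ such that $g_j=g\circ\phi_j$ is supported in $C_j$. Each $T_{g_j}$ is unitarily equivalent to $T_g$; see [XYY, Lemma 3]. Put $f_0=\sum_j\gamma_jg_j$.

Products $BC$ and $CB$ have the same essential spectrum away from $0$. Away from $0$, the essential spectrum of $T_{f_0}$ therefore equals that of $f_0P$ on $\bigoplus_jL^2(C_j)$. By (7.1), the latter operator is a Hilbert–Schmidt perturbation of $\bigoplus_j\gamma_jg_jP|_{L^2(C_j)}$.

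Reversing the products again gives $\bigoplus_j\gamma_jT_{g_j}$. This normal operator has essential spectrum $\Gamma\cdot\sigma(T_g)$. Hence
$$\sigma_e(T_{f_0})\setminus\{0\}=\big(\Gamma\cdot\sigma(T_g)\big)\setminus\{0\}.$$
Thus $w_0+\varepsilon L$ is open and closed in $\sigma_e(T_{f_0})$, and it misses the essential range of $f_0$. Take $f=(f_0-w_0)/\varepsilon$.

**Part 2.** Put $s=\log|z_1/z_2|$. Cut the logarithmic image of a ball by a half-plane $\log|z_1z_2|<\text{const}$, and round the corners. This gives a smoothly bounded pseudoconvex complete Reinhardt domain, symmetric in $z_1,z_2$, with two properties:

* $|z_1z_2|$ is constant on the part of the boundary where $|s|\le2$;
* the boundary is strongly pseudoconvex where $|s|>2$.

The finite-type set has the two components $\{s>2\}$ and $\{s<-2\}$. Let $f=\operatorname{sign}s$.

The monomials form an orthogonal basis of eigenvectors of $T_f$. By symmetry, the eigenvalue of $z_1^jz_2^k$ is
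$$\lambda_{jk}=\frac{\int\tanh((j-k)|s|)\,dm_{jk}}{\int dm_{jk}},\qquad dm_{jk}=|z_1z_2|^{j+k}\cosh((j-k)s)\,d\mu.$$
On $\{|s|\le2\}$ the density of $m_{jk}$ is nondecreasing in $|s|$. Hence
$$m_{jk}(|s|<1)\le C\,m_{jk}(1\le|s|\le2),$$
with $C$ independent of $j$ and $k$. It follows that $|\lambda_{jk}|\ge\delta:=\tanh(1)/(1+C)$ for $j\ne k$, while $\lambda_{jj}=0$. Therefore
$$\sigma(T_f)\subset[-1,-\delta]\cup\{0\}\cup[\delta,1].$$
Both $1$ and $-1$ belong to $\sigma_e(T_f)$ by Theorem A, and they lie in different components of the spectrum. ∎

In this example the points of infinite type have positive measure and also separate the boundary. I do not know whether the Hartman–Wintner theorem can fail when they form a separating null set.
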